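\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Bipartite factors in sparse expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $H$-factors in $(n,d,\lambda)$-graphs for a fixed bipartite graph
$H$ whose order divides $n$. If all degrees on one side of $H$ are at most
$s$, where $s\ge2$, we prove that $\lambda\le\eps d$ and $d\ge Cn^{1-1/s}$
force an $H$-factor. For $C_4$, and for $K_{s,t}$ with $t>(s-1)!$, the bound
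on $d$ is best possible up to the value of $C$. For $k\ge3$ we prove that
$\lambda\le\eps d$ and $\lambda^{2k-4}\le d^{2k-2}/(n\log^Cn)$ force a
$C_{2k}$-factor, and that the second condition is best possible up to the
polylogarithmic factor. For even cycles this improves on the condition
$\lambda\le\eps d^2/n$ of Han, Kohayakawa, Morris and Person.
\end{abstract}

\maketitle

\section{Introduction and results}

An \emph{$H$-factor} in a graph $G$ is a family of vertex disjoint copies of
$H$ which together cover $V(G)$. A basic question is how much more one has to
assume to get an $H$-factor than to get one copy of $H$. In random graphs the
two thresholds usually differ by a power of $n$, see Johansson, Kahn and
Vu~\cite{JKV}.

When $H$ is bipartite, one copy is forced by density alone. Call $H$
\emph{$s$-bounded} if it is bipartite and all vertices in one of its classes
have degree at most $s$. Average degree $Cn^{1-1/s}$ forces a copy of such an
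$H$. This is the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST} for
$K_{s,t}$, and is due to F\"uredi~\cite{Fur} and to Alon, Krivelevich and
Sudakov~\cite{AKS} in general. Packings are understood at much higher
densities. K\"uhn and Osthus~\cite{KO} showed that a regular graph of linear
degree can be covered, up to $o(n)$ vertices, by disjoint copies of any fixed
bipartite graph, and Letzter, Methuku and Sudakov~\cite{LMS} reduced the
remainder to $O(1)$. Disjoint unions of cliques show that a further
hypothesis, such as expansion, is needed to cover all vertices.

\subsection{Pseudorandom graphs}

An \emph{$(n,d,\lambda)$-graph} has $n$ vertices, is regular of degree
$d\ge1$, and has all adjacency eigenvalues but the first in
$[-\lambda,\lambda]$. The survey~\cite{KS} gives background. Krivelevich,
Sudakov and Szab\'o~\cite{KSS} conjectured that $\lambda\le\eps d^2/n$ forces
a triangle factor when $3\mid n$. After progress by Allen, B\"ottcher, H\`an,
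Kohayakawa and Person~\cite{ABHKP} and by Nenadov~\cite{Nen}, this was proved
by Morris~\cite{Mor}. Up to the constant, the same condition is needed to force a
single triangle.

The corresponding problem for bipartite graphs containing a cycle has, as far
as we know, remained open even for $C_4$. Han, Kohayakawa, Morris and
Person~\cite[Theorem~2.2]{HKMP} obtained $C_\ell$-factors, for each fixed
$\ell\ge4$, under the triangle condition $\lambda\le\eps d^2/n$. This
condition can only hold if $d=\Omega(n^{2/3})$. For general $H$ one can apply
the sparse blow-up lemma~\cite{Blowup}, which again requires $\lambda/d$ to be
at most a fixed power of the density $d/n$. In contrast, Dragani\'c,
Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS} proved that
$\lambda\le\eps d$ already forces a Hamilton cycle.

\subsection{Our results}

Our main result says that, once $\lambda\le\eps d$, the
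K\H{o}v\'ari--S\'os--Tur\'an bound for a single copy of $H$ suffices for a
factor.

\begin{theorem}\label{thm:main}
For every $s\ge2$ and every $s$-bounded graph $H$ there are $\eps,C>0$ such
that every $(n,d,\lambda)$-graph with
\[
 v(H)\mid n,\qquad \lambda\le\eps d,\qquad d\ge Cn^{1-1/s}
\]
has an $H$-factor.
\end{theorem}

\begin{corollary}\label{cor:C4}
There are $\eps,C>0$ such that every $(n,d,\lambda)$-graph with $4\mid n$,
$\lambda\le\eps d$ and $d\ge C\sqrt n$ has a $C_4$-factor.
\end{corollary}

Every even cycle is $2$-bounded. For cycles longer than $C_4$ we can go below
degree $\sqrt n$, at the price of a smaller ratio $\lambda/d$.

\begin{theorem}\label{thm:cycles}
For every $k\ge3$ there are $\eps,C>0$ such that every $(n,d,\lambda)$-graph
with $n\ge C$, $2k\mid n$, $\lambda\le\eps d$ and
\begin{equation}\label{eq:cond}
 \lambda^{2k-4}\le\frac{d^{2k-2}}{n\log^Cn}
\end{equation}
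has a $C_{2k}$-factor.
\end{theorem}

For example, if $\lambda=O(\sqrt d)$, then degree $n^{1/k}(\log n)^{O(1)}$ is
enough.

\subsection{Lower bounds}

The bound on $d$ in Theorem~\ref{thm:main} is tight for $K_{s,t}$ with
$t>(s-1)!$. Indeed, the projective norm graphs~\cite{ARS} are $K_{s,t}$-free
and have $d=\Theta(n^{1-1/s})$ and $\lambda=o(d)$, see~\cite{KS}. (They have
loops. A $2$-lift as in~\cite{BL}, in which each loop lifts to an edge, is a
simple graph with the same properties.) For even cycles we have the following
construction.

\begin{proposition}\label{prop:lower}
For every $k\ge2$ there is $C$ such that the following holds. Let $r\ge4$ be
even, let $b\ge1$ be an integer, and put $d=rb$. If $n\ge Cd^2r^{k-2}$ and
$n\equiv1\pmod b$, then there is an $(n,d,Cd/\sqrt r)$-graph with a vertex
that lies in no copy of $C_{2k}$.
\end{proposition}

If $b$ is coprime to $2k$, we may take $n=\Theta(d^2r^{k-2})$ divisible by
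$2k$. For $k=2$ this shows that the bound on $d$ in Corollary~\ref{cor:C4} is
tight. For $k\ge3$ we get $\lambda^{2k-4}=O(d^{2k-2}/n)$, with $d$ of any order
between $n^{1/k}$ and $\sqrt n$. So throughout this range~\eqref{eq:cond} can
be improved by at most a polylogarithmic factor.

\subsection{Organisation}

Section~\ref{sec:main} states four main lemmas, proves the first of them, and
deduces both theorems. The other three are proved in Sections~\ref{sec:res},
\ref{sec:bounded} and~\ref{sec:cycles}. Section~\ref{sec:lower} contains the
construction for Proposition~\ref{prop:lower}, and Section~\ref{sec:conc} two
open questions.

\section{Main lemmas and proof of the main theorems}\label{sec:main}

\subsection{Notation}

Throughout, $G$ is an $(n,d,\lambda)$-graph with vertex set $V$, and $H$ is a
graph with $h$ vertices and at least one edge. (Theorem~\ref{thm:main} is
trivial for edgeless $H$.) A set $X\subseteq V$ is \emph{tileable} if $G[X]$
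has an $H$-factor. We write $\deg_X(v)=|N(v)\cap X|$ and
$e(X,Y)=\sum_{v\in Y}\deg_X(v)$. The adjacency matrix has norm at most
$\lambda$ on vectors with sum zero. Hence, for all $X,Y\subseteq V$,
\begin{gather}
 \sum_{v\in V}\Big(\deg_X(v)-\frac dn|X|\Big)^2\le\lambda^2|X|,
 \label{eq:var}\\
 \Big|e(X,Y)-\frac dn|X||Y|\Big|\le\lambda\sqrt{|X||Y|}.\label{eq:mix}
\end{gather}
We often use that a graph with $m$ vertices and more than $am$ edges has an
induced subgraph of minimum degree greater than $a$.

\subsection{Outline of the proof}

We use absorption~\cite{RRS} in the form of the reservoir method
of~\cite{ABKP,ABHKP}. We set aside sets $R\subseteq A$ such that $A\setminus Z$
is tileable for every $Z\subseteq R$ of a certain size. We then tile most of
$V\setminus A$ greedily, cover the leftover vertices using vertices of $R$, and
tile what remains of $A$.

In Theorem~\ref{thm:main} the greedy step may leave linearly many vertices, so
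$R$ must have linear size. The usual way to achieve this is Montgomery's
method~\cite{Mon}: one fixes a bounded degree bipartite graph with many perfect
matchings and realises it in $G$ by small gadgets. But $G$ may have
logarithmic diameter, so gadgets of bounded size cannot join prescribed
vertices. We therefore do not fix the bipartite graph in advance. We sample
gadgets, called sockets, at random, show that small families of them have many
terminals, and pass to a minimal large family with few terminals. This
family has the required matchings. Krivelevich~\cite{KriLoc} used minimal dense
subgraphs in a related way to find expanders in locally sparse graphs.

It remains to construct one random socket. For $s$-bounded graphs we use a form
of dependent random choice~\cite{AKS}. For even cycles we use a random walk
whose states are paths of $G$. In both cases a spare piece is passed along a
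chain of overlapping copies of $H$, as in the diamond trees
of~\cite{KriTri,Nen,Mor}.

\subsection{Main lemmas}

The covering step needs the following property.

\begin{definition}
The graph $G$ is \emph{$(H,\delta)$-rich} if, whenever $G[X]$ has minimum
degree at least $\delta d$, every vertex of $X$ lies in a copy of $H$ in
$G[X]$.
\end{definition}

\begin{lemma}[Covering lemma]\label{lem:cover}
Let $0<\gamma\le1/(100h^2)$ and $\lambda\le\gamma^2d$.
\begin{enumerate}
\item[(a)] If $|X|\le4h\gamma^2n$, then $e(X,X)\le\gamma d|X|/(20h)$.
\item[(b)] If $q\le\gamma^2n$ is a nonnegative integer and $|Z|\le2hq$, then
there is $Z^*\supseteq Z$ with $|Z^*|\le|Z|+q$ such that
$\deg_{Z^*}(v)<\gamma d$ for all $v\notin Z^*$.
\item[(c)] Let $G$ be $(H,\gamma)$-rich and $|W|\le\gamma^2n$. For each
$w\in W$ let $X_w$ be a set containing $w$ such that $G[X_w]$ has minimum
degree at least $2\gamma d$. Then there are copies $H_w\subseteq G[X_w]$ of $H$
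with $w\in V(H_w)$ such that the sets $V(H_w)\setminus\{w\}$ are pairwise
disjoint.
\end{enumerate}
\end{lemma}

This follows quickly from a theorem of Haxell.

\begin{theorem}[Haxell~\cite{Hax}]\label{thm:hax}
For each $w$ in a finite set $W$ let $\mathcal F_w$ be a family of
$\ell$-subsets of $V$. Suppose that for all nonempty $I\subseteq W$ and all
$Z\subseteq V$ with $|Z|\le(2\ell-1)(|I|-1)$, some member of
$\bigcup_{w\in I}\mathcal F_w$ avoids $Z$. Then there are pairwise disjoint
sets $F_w\in\mathcal F_w$, $w\in W$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
By~\eqref{eq:mix}, a set as in (a) has $e(X,X)\le5h\gamma^2d|X|$, which gives
(a). In particular, for $1\le q\le\gamma^2n$,
\begin{equation}\label{eq:small}
 e(X,X)<\gamma dq\quad\text{whenever }|X|\le4hq.
\end{equation}
Part (b) is trivial for $q=0$. Otherwise start with $Z$, and keep adding a
vertex with at least $\gamma d$ neighbours in the current set.
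By~\eqref{eq:small} this stops before $q$ vertices have been added.

For (c), consider $I\subseteq W$ of size $q\ge1$ and $Z$ of size at most $2hq$,
and take $Z^*$ from (b). By~\eqref{eq:small} applied to $Z^*\cup I$, some
$w\in I$ has $\deg_{Z^*}(w)<\gamma d$. Then $(X_w\setminus Z^*)\cup\{w\}$
induces minimum degree at least $\gamma d$. So $G[X_w]$ contains a copy of $H$
through $w$ whose other vertices avoid $Z$. Now apply Theorem~\ref{thm:hax}
with $\ell=h-1$.
\end{proof}

Next we define the pieces from which the reservoir is built.

\begin{definition}
A \emph{socket} consists of a set $S\subseteq V$, its \emph{body}, and distinct
vertices $u_0,\dots,u_{21}\notin S$, its \emph{terminals}, such that
$S\cup\{u_i\}$ is tileable for each $i$. We write $T=\{u_0,\dots,u_{21}\}$. A
random socket is \emph{$(L,\sigma)$-spread} if always $|S|\le L$, and for all
$u,v\in V$ and $X\subseteq V$ we have
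\begin{enumerate}
\item[(S1)] $\PP(v\in S\cup T)\le L/n$,
\item[(S2)] $\PP(u\in T,\ v\in S)\le\sigma/n$,
\item[(S3)] $\PP(|T\cap X|\ge2)\le(L|X|/n+\sigma)|X|/n$.
\end{enumerate}
\end{definition}

\begin{lemma}[Reservoir lemma]\label{lem:res}
Let $L\ge1000$, $\rho=L^{-520}$ and $n\ge1/\rho$. Suppose that $G$ has an
$(L,\rho)$-spread random socket, and let $U_0\subseteq V$ have size at most
$n/L^2$. Then there are sets $R\subseteq A\subseteq V\setminus U_0$ with
$|R|\ge\rho n$ such that $A\setminus Z$ is tileable for every $Z\subseteq R$ of
size $\lfloor\rho n/2\rfloor$.
\end{lemma}

The last two lemmas provide richness and sockets in our two settings.

\begin{lemma}[Socket lemma for $s$-bounded graphs]\label{lem:bounded}
Let $H$ be $s$-bounded, where $s\ge2$. For all sufficiently large $L$ and all
$0<\delta\le1/10$ there is $C$ such that the following holds. If
$\lambda\le\delta d$ and $d\ge Cn^{1-1/s}$, then $G$ is $(H,\delta)$-rich and
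has an $(L,\delta)$-spread random socket.
\end{lemma}

\begin{lemma}[Socket lemma for even cycles]\label{lem:cycles}
For all $k\ge3$ and $C_0>0$ there is $C$ such that the following holds for
$H=C_{2k}$. Suppose that $n\ge C$, $d\le C_0\sqrt n$ and~\eqref{eq:cond} holds.
Put $L=\log^4n$ and $\delta=L^{-1800}$. Then $\lambda\le\delta d$ and
$d\ge\delta^{-1}\log n$, and $G$ is $(H,\delta)$-rich and has an
$(L,\delta)$-spread random socket.
\end{lemma}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:cycles}}

We first combine Lemmas~\ref{lem:cover} and~\ref{lem:res}.

\begin{proposition}\label{prop:factor}
Let $L$ be sufficiently large in terms of $h$, and put $\delta=L^{-1800}$.
Suppose that $h\mid n$, $\lambda\le\delta d$ and $d\ge\delta^{-1}\log n$. If
$G$ is $(H,\delta)$-rich and has an $(L,\delta)$-spread random socket, then $G$
has an $H$-factor.
\end{proposition}

\begin{proof}
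Put $\rho=L^{-520}$, $\gamma=L^{-600}$ and $r=\lfloor\rho n/2\rfloor$. Since
$\delta=\gamma^3$, Lemma~\ref{lem:cover} applies with this $\gamma$.
By~\eqref{eq:mix}, a set $X$ with $|X|\ge4\delta n$ induces average degree
greater than $d|X|/(2n)$. So it has a subset inducing minimum degree at least
$d|X|/(4n)\ge\delta d$. By richness,
\begin{equation}\label{eq:turan}
 \text{every set of at least $4\delta n$ vertices contains a copy of $H$.}
\end{equation}

Select each vertex independently with probability $1/(2L^2)$. Chernoff's
inequality gives an outcome $U_0$ with $|U_0|\le n/L^2$ and
$\deg_{U_0}(v)\ge d/(4L^2)\ge3\gamma d$ for all $v\in V$. Let $R$ and $A$ be
given by Lemma~\ref{lem:res}, and put $V_0=V\setminus A\supseteq U_0$.

Choose $R'\subseteq R$ inducing minimum degree at least $\rho d/4$.
By~\eqref{eq:mix} we have $|R'|\ge\rho n/8$. Let $B$ be the set of vertices
with fewer than $2\gamma d$ neighbours in $R'$. By~\eqref{eq:var},
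\[
 |B|\le\Big(\frac{16\lambda}{\rho d}\Big)^2n\le\frac{\gamma^2n}2.
\]
Lemma~\ref{lem:cover}(b), with $q=|B|$, gives $B^*\supseteq B$ of size at most
$\gamma^2n$ such that each vertex outside $B^*$ has fewer than $\gamma d$
neighbours in $B^*$.

We begin by covering $B^*\cap V_0$ inside $V_0$. By Lemma~\ref{lem:cover}(a) we
can list $B^*\cap V_0$ as $w_1,\dots,w_m$ so that each $w_i$ has fewer than
$\gamma d$ neighbours later in the list. Put
$X_i=V_0\setminus\{w_{i+1},\dots,w_m\}$. Each vertex of $X_i$ has at least
$3\gamma d$ neighbours in $V_0$ and fewer than $\gamma d$ in
$V_0\setminus X_i$. So Lemma~\ref{lem:cover}(c) gives copies
$H_i\subseteq G[X_i]$ through $w_i$ with the sets $V(H_i)\setminus\{w_i\}$
pairwise disjoint. For $i=m,\dots,1$ in turn, keep $H_i$ unless $w_i$ lies in a
copy that was already kept. The kept copies cover $B^*\cap V_0$. They are
disjoint: if $H_i$ and $H_l$ are kept and $i<l$, then $w_l\notin X_i$, and
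$w_i\notin V(H_l)$ by our rule.

Extend the kept copies to a maximal family of disjoint copies of $H$ in
$G[V_0]$. The set $W$ of uncovered vertices of $V_0$ avoids $B$, and
$|W|<4\delta n\le\gamma^2n$ by~\eqref{eq:turan}. Lemma~\ref{lem:cover}(c), with
$X_w=R'\cup\{w\}$, covers $W$ by disjoint copies of $H$ which use
$r_0=(h-1)|W|\le r$ vertices of $R$.

Each of $|V_0|+r_0$, $|A|-r$ and $n$ is divisible by $h$, so $h\mid r-r_0$.
Since $|R|-r\ge4\delta n$, we can use~\eqref{eq:turan} to add copies of $H$
inside $R$ until the set $Z$ of used vertices of $R$ has size exactly $r$. A
tiling of $A\setminus Z$ completes the factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $L$ large enough for Lemma~\ref{lem:bounded} and
Proposition~\ref{prop:factor}, and put $\eps=\delta=L^{-1800}$. Take
$C\ge\delta^{-1}$ large enough for Lemma~\ref{lem:bounded}. Then
$d\ge C\sqrt n\ge\delta^{-1}\log n$, and Proposition~\ref{prop:factor} applies.
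\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Let $\eps$ and $C_0$ be the constants of Theorem~\ref{thm:main} for $H=C_{2k}$
and $s=2$. That theorem covers the case $d\ge C_0\sqrt n$. Otherwise apply
Lemma~\ref{lem:cycles} and Proposition~\ref{prop:factor}.
\end{proof}

\section{Proof of Lemma~\ref{lem:res}}\label{sec:res}

Put
\[
 p=L^{-3},\quad N=\lceil8p^{-21}n\rceil,\quad D=L^{65},\quad
 m=\lfloor D^{-4}n\rfloor,\quad r=\lfloor\rho n/2\rfloor.
\]
Then $8pn\le Np^{22}\le9pn$, $NL/n\le D$, $\rho=D^{-8}$ and
$r<D^{-5}n\le m$.

Sample $N$ sockets independently, treating different samples as different
sockets. Independently of this, put each vertex of $V\setminus U_0$ into $U_1$
with probability $p$, into $U_2$ with probability $p$, and otherwise into
neither. A sampled socket is a \emph{candidate} if $u_0\in U_2$,
$u_1,\dots,u_{21}\in U_1$, and its body avoids $U_0\cup U_1\cup U_2$. By (S1)
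a socket avoids $U_0$ with probability at least $1-1/L$. So the expected number
of candidates is at least
\[
 N(1-1/L)p^{22}(1-2pL)\ge4pn.
\]

A \emph{$t$-cluster} is a pair $(\cT_1,\cT_2)$ of disjoint families of $t$
sampled sockets each, such that the terminal sets of $\cT_1$ form a connected
hypergraph, and each socket of $\cT_2$ has at least two terminals in their
union. We discard a candidate if
\begin{enumerate}
\item[(i)] its body meets the body of another candidate, or
\item[(ii)] at least $D^3$ other sampled sockets have the same terminal $u_0$,
or
\item[(iii)] it belongs to a $t$-cluster with $1\le t\le m$.
\end{enumerate}

\begin{claim}\label{cl:discard}
The expected number of discarded candidates is at most $pn$.
\end{claim}

\begin{proof}
By (S1), two samples have intersecting bodies with probability at most $L^2/n$.
If their terminal sets are disjoint, then both become candidates with
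conditional probability at most $p^{44}$. By (S2), the probability that both
their bodies and their terminal sets intersect is at most $22L\rho/n$. So (i)
contributes at most
\[
 N^2p^{44}L^2/n+22N^2L\rho/n\le81pn/L+n/D.
\]
By (S1) and Markov's inequality, (ii) contributes at most $ND/D^3\le n/D$.

For (iii), note that a sample shares a terminal with a given socket with
probability at most $22L/n$. Summing over spanning trees, the expected number
of connected families $\cT_1$ of size $t$ is at most
\[
 \binom Nt t^{t-2}\Big(\frac{22L}n\Big)^{t-1}\le n(22eD)^t.
\]
Such a family has at most $22t\le22D^{-4}n$ terminals. By (S3), each other
sample has two terminals among these with probability at most $506LD^{-4}t/n$.
Given $\cT_1$, the expected number of choices for $\cT_2$ is therefore at most
$(eN/t)^t(506LD^{-4}t/n)^t\le(1400D^{-3})^t$. So (iii) contributes at most
$\sum_{t\ge1}2tn(10^5D^{-2})^t\le n/D$. Finally,
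$81pn/L+3n/D\le pn$.
\end{proof}

As $\EE(|U_1|+|U_2|)\le2pn$, we can fix an outcome in which the family $\cS$ of
remaining candidates satisfies $|\cS|>|U_1|+|U_2|$. For $\cT\subseteq\cS$ let
$\Gamma(\cT)$ be the set of all terminals of its sockets.

\begin{claim}\label{cl:expand}
If $\cT\subseteq\cS$ and $|\cT|\le m$, then $|\Gamma(\cT)\cap U_1|\ge2|\cT|$.
\end{claim}

\begin{proof}
Otherwise the incidence graph between $\cT$ and $\Gamma(\cT)\cap U_1$ has
$21|\cT|$ edges and fewer than $3|\cT|$ vertices. So it has a subgraph $F$ of
minimum degree at least $8$. We grow a family $\cT_1$ of sockets of $F$,
writing $X$ for its current neighbourhood in $F$. Start with any one socket. As
long as some socket has exactly one $F$-neighbour in $X$, add it to $\cT_1$.

When this stops, let $t=|\cT_1|$. Then $|X|\ge7t$, so at least $8|X|/21>2t$
sockets have an $F$-neighbour in $X$. At least $t$ of them lie outside $\cT_1$,
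and each of these has at least two terminals in $X$. This gives a $t$-cluster
inside $\cS$, contrary to (iii).
\end{proof}

Put $f(\cT)=|\Gamma(\cT)|-|\cT|$. We have $f(\cS)<0$, and hence $|\cS|>m$ by
Claim~\ref{cl:expand}. Let $\cS'\subseteq\cS$ be inclusion-minimal subject to
$|\cS'|\ge m$ and $f(\cS')\le r$. Families of size exactly $m$ have $f\ge m>r$,
so $|\cS'|>m$. Removing one socket raises $f$ by at most one. Minimality
therefore gives
\begin{equation}\label{eq:surplus}
 f(\cS')=r,\qquad f(\cT)\ge r\quad\text{for all }\cT\subseteq\cS'
 \text{ with }|\cT|\ge m.
\end{equation}

Let $A$ consist of the bodies and terminals of $\cS'$, and put
$R=\Gamma(\cS')\cap U_2$. By (ii) we have $|R|\ge m/D^3\ge\rho n$. Let
$Z\subseteq R$ have size $r$. Every $\cT\subseteq\cS'$ satisfies
$|\Gamma(\cT)\setminus Z|\ge|\cT|$, by Claim~\ref{cl:expand} if $|\cT|\le m$
and by~\eqref{eq:surplus} otherwise. Also $|\Gamma(\cS')\setminus Z|=|\cS'|$.
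By Hall's theorem there is a bijection from $\cS'$ to
$\Gamma(\cS')\setminus Z$ which sends each socket to one of its own terminals.
The bodies are disjoint from each other and from $\Gamma(\cS')$, and each is
tileable together with its assigned terminal. So $A\setminus Z$ is
tileable.\qed

\section{Proof of Lemma~\ref{lem:bounded}}\label{sec:bounded}

Let $A_H$ and $B_H$ be the classes of $H$, with degrees at most $s$ in $B_H$.
Put $g=h+s$ and regard $A_H$ as a subset of $[g]=\{1,\dots,g\}$. For each
$b\in B_H$ fix an $s$-set $J(b)\subseteq[g]$ containing $N_H(b)$. Fix also a
vertex $b_0\in B_H$.

\subsection{A random copy of $H$}

Let $X\subseteq V$, and suppose that each $x\in X$ is given a set
$N^+(x)\subseteq N(x)\cap X$ of exactly $D$ vertices. The \emph{experiment from
$y\in X$} is as follows. Choose $a_1\in N^+(y)$ and then $z\in N^+(a_1)$
uniformly. Then choose $a_2,\dots,a_g$ independently and uniformly from
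\[
 C(z)=\{a\in N^+(y):z\in N^+(a)\}.
\]
Given $z$, the vertex $a_1$ is also uniform on $C(z)$. So every pair $(a_i,z)$
has the law of $(a_1,z)$.

For an $s$-set $J\subseteq[g]$ write $a_J=(a_i)_{i\in J}$. A \emph{$J$-copy} of
$z$ is a vertex drawn, with fresh randomness, from the conditional law of $z$
given $y$ and $a_J$. It is adjacent to $a_i$ for all $i\in J$. Given only $y$,
it has the same law as $z$.

\begin{claim}\label{cl:copy}
Let $0<\tau<1$ and $D^s\ge\tau^{-s-1}n^{s-1}$. Any two of
$y,z,a_1,\dots,a_g$ coincide with probability at most $\tau$. A $J$-copy
coincides with any one random vertex drawn before it with probability at most
$3\tau$.
\end{claim}

\begin{proof}
We have $\PP(z=v)=|C(v)|/D^2$. Hence $\PP(z=y)\le1/D$, and
$\PP(a_i=a_l)\le n/D^2$ for $i\ne l$. As $s\ge2$, both bounds are at most
$\tau$. The other pairs are adjacent, and so distinct.

For the second part, call an outcome $(\mathbf a,v)$ of $(a_J,z)$
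\emph{typical} if
\[
 |C(v)|\ge\tau D^2/n\qquad\text{and}\qquad
 \PP(a_J=\mathbf a)\ge\tau D^{-s}.
\]
There are at most $n$ values of $z$ and $D^s$ values of $a_J$, so each
condition fails with probability at most $\tau$. A typical outcome satisfies
\[
 \PP(z=v\mid a_J=\mathbf a)\le\frac{|C(v)|^{1-s}D^{-2}}{\tau D^{-s}}
 \le\frac{n^{s-1}}{\tau^sD^s}\le\tau.
\]
If $z'$ is a $J$-copy, then $(a_J,z')$ has the law of $(a_J,z)$, so it is
atypical with probability at most $2\tau$. Given everything drawn before $z'$,
the probability that $z'$ equals a specified vertex and $(a_J,z')$ is typical
is at most $\tau$.
\end{proof}

To \emph{complete} the experiment, draw a $J(b)$-copy $z_b$ for each
$b\in B_H\setminus\{b_0\}$. The \emph{frame} of the experiment is
\[
 F=\{a_i:i\in A_H\}\cup\{z_b:b\in B_H\setminus\{b_0\}\}.
\]
If all the vertices involved are distinct, then $F$ forms a copy of $H$ with
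$y$, with $z$, and with any $J(b_0)$-copy of $z$.

Put $M=23(g+h+2)$ and $\tau=1/(3M^2)$. Take $C$ so large that
Claim~\ref{cl:copy} applies whenever $D\ge\delta d$. If $G[X]$ has minimum
degree at least $\delta d$, we can take $D=\lceil\delta d\rceil$ and run the
completed experiment from any $y\in X$. With positive probability its vertices
are distinct. Hence $G$ is $(H,\delta)$-rich.

\subsection{The socket}

Now take $X=V$ and $N^+(x)=N(x)$, and let $y$ be uniform on $V$. Each triple
$(y,a_i,z)$ is then a stationary random walk in $G$.

A frame with $22$ copies of $z$ is already a socket. However, these copies
might always lie in the same class of a partition of $V$ into small sets, in
which case (S3) fails. We separate them by attaching a further experiment to
each, as follows.

First run a \emph{central} experiment, and draw $J(b_0)$-copies
$z^0,\dots,z^{21}$. Each $z^i$ is uniform on $V$. Next, independently for each
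$i$, draw $(u_i,a^i_1,\dots,a^i_g)$ from the conditional law of
$(y,a_1,\dots,a_g)$ given $z=z^i$. Together with $z^i$ this is distributed as
an experiment from a uniform vertex $u_i$, and we call it \emph{experiment
$i$}. Finally complete all $23$ experiments, obtaining the central frame $F$
and frames $F_0,\dots,F_{21}$. Put
\[
 S=F\cup\bigcup_{i=0}^{21}\big(F_i\cup\{z^i\}\big).
\]

At most $M$ vertices are drawn, and each is uniform on $V$. Given everything
drawn earlier, each coordinate of $(u_i,a^i_1,\dots,a^i_g)$ is distributed as
the end of a random walk of one or two steps from $z^i$. So it takes any given
value with probability at most $1/d\le\tau$. Together with
Claim~\ref{cl:copy}, this shows that any two drawn vertices coincide with
probability at most $3\tau$. Hence they are all distinct with probability at
least $1/2$. In this event $S\cup\{u_i\}$ is tiled by
\[
 F\cup\{z^i\},\qquad F_i\cup\{u_i\},\qquad F_l\cup\{z^l\}\quad(l\ne i),
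\]
so we have a socket. Our random socket is obtained by conditioning on this
event, which at most doubles the probabilities computed below.

The bound $|S|\le L$ and (S1) hold if $L\ge2M$. For (S2), let $x$ be one of the
random vertices making up $S$. If $x$ belongs to experiment $i$, then given
$u_i$ it is distributed as the end of a random walk of one or two steps from
$u_i$. Otherwise $x$ and $u_i$ are conditionally independent given $z^i$. In
both cases $\PP(u_i=u,\,x=v)\le1/(dn)$. So (S2) holds once $d\ge44M/\delta$,
which is true for large $C$.

For (S3), fix any $X\subseteq V$. Let $\varphi(v)$ be the probability that a
two-step random walk from $v$ ends in $X$. For $i\ne l$, the Cauchy--Schwarz
inequality and the eigenvalue bound give
\[
 \PP(u_i,u_l\in X)=\EE\big[\varphi(z^i)\varphi(z^l)\big]
 \le\frac1n\sum_{v\in V}\varphi(v)^2
 \le\frac{|X|^2}{n^2}+\delta^4\frac{|X|}n.
\]
There are $231$ pairs $\{i,l\}$, and $462\delta^4\le\delta$. So (S3) holds if
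$L\ge462$.\qed

\section{Proof of Lemma~\ref{lem:cycles}}\label{sec:cycles}

We take the exponent $C$ large in terms of $k$ and $C_0$, and then $n$ large.
This suffices, since increasing $C$ only strengthens~\eqref{eq:cond}. Implicit
constants depend only on $k$. Condition~\eqref{eq:cond} says that
\begin{equation}\label{eq:ratio}
 (d/\lambda)^{2k-4}\ge\frac n{d^2}\log^Cn\ge C_0^{-2}\log^Cn,
\end{equation}
so $\lambda\le\delta d$. The squares of the eigenvalues sum to $nd$, so
$\lambda^2\ge d-d^2/n\ge d/2$. With~\eqref{eq:ratio} this gives
\begin{equation}\label{eq:deg}
 d^k\ge2^{2-k}n\log^Cn.
\end{equation}
In particular $d\ge n^{1/k}\ge\delta^{-1}\log n$.

\subsection{Richness}

Let $G[X]$ have minimum degree at least $\delta d$, and suppose that $w\in X$
lies in no $C_{2k}$ of $G[X]$. We shall grow disjoint branches from the
neighbours of $w$ until they contain more than $n$ vertices.

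Put $\eta=\delta/(2k)$. By Chernoff's inequality there is a partition of
$X\setminus\{w\}$ into $X_1,\dots,X_k$ such that each vertex of $X$ has at
least $\eta d$ neighbours in each part. By~\eqref{eq:mix}, every
$B\subseteq X$ has at least
\begin{equation}\label{eq:nbr}
 \min\big\{\eta n/2,\ (\eta d/2\lambda)^2|B|\big\}
\end{equation}
neighbours in each part. Put
\[
 g=\Big\lceil\Big(\frac n{\eta^3d^2}\Big)^{1/(k-2)}\Big\rceil,\qquad m_1=1,
 \qquad m_i=\Big\lfloor\frac{\eta d}{8k}\Big\rfloor g^{i-2}\quad(2\le i\le k).
\]
Since $d\le C_0\sqrt n$ and $\eta=o(1)$, we have
$g^{k-2}\le2^kn/(\eta^3d^2)$. Now~\eqref{eq:ratio} and~\eqref{eq:deg} give
\begin{equation}\label{eq:g}
 8kg\le(\eta d/2\lambda)^2\qquad\text{and}\qquad8km_k\le\eta n/2.
\end{equation}

We construct sets $N(w)\cap X_1=I_1\supseteq\dots\supseteq I_k$ with
$|I_{i+1}|\ge|I_i|/(4k)$. For each $i$ we also construct pairwise disjoint sets
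$B_i(u)\subseteq X_i$ of size $m_i$, for $u\in I_i$. Here $B_1(u)=\{u\}$, and
every vertex of $B_{i+1}(u)$ has a neighbour in $B_i(u)$.

Suppose this has been done for some $i<k$. For each $u\in I_i$ choose a set
$Y(u)\subseteq X_{i+1}$ of exactly $8km_{i+1}$ neighbours of $B_i(u)$. This is
possible by the choice of the partition if $i=1$, and by~\eqref{eq:nbr}
and~\eqref{eq:g} if $i\ge2$. For each $u\in I_i$ and $y\in Y(u)$ select one
edge from $y$ to $B_i(u)$. The selected edges form a bipartite graph $F$, in
which the neighbours of any $y\in X_{i+1}$ lie in different sets $B_i(u)$.

If $F$ had a subgraph of minimum degree at least $2k$, we could greedily find
in it a path of length $2(k-i)$ from some $x\in B_i(u)$ to some
$x'\in B_i(u')$ with $u'\ne u$. The branches of $u$ and $u'$ contain paths of
length $i$ from $w$ to $x$ and to $x'$, which would close this path to a
$C_{2k}$ through $w$. So there is no such subgraph. Writing
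$Y=\bigcup_uY(u)$, we get
\[
 8km_{i+1}|I_i|=e(F)\le2k\big(m_i|I_i|+|Y|\big),
\]
and hence $|Y|\ge3m_{i+1}|I_i|$. Assign each $y\in Y$ to one $u$ with
$y\in Y(u)$. No $u$ receives more than $8km_{i+1}$ vertices, so at least
$|I_i|/(4k)$ of them receive at least $m_{i+1}$. These form $I_{i+1}$, and we
choose $B_{i+1}(u)$ among the vertices assigned to $u$.

At the end, $n\ge|I_k|m_k=\Omega(\eta^2d^2g^{k-2})=\Omega(n/\eta)$, which is a
contradiction. So $G$ is $(C_{2k},\delta)$-rich.

\subsection{A family of paths}

Put $c=1/(16k^2)$ and $t=\delta^{-2}$. In the rest of this section paths are
directed. We write a path as $(a,Q,b)$, where $a$ and $b$ are its ends and the
sequence $Q$ is its \emph{interior}. The next proof uses the admissible and
good paths of Conlon, Janzer and Lee~\cite{CJL}.

\begin{claim}\label{cl:paths}
For some $2\le j\le k$ there is a family $\Omega$ of at least $cnd^j$ paths of
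length $j$ such that, for each $(a,Q,b)\in\Omega$,
\begin{enumerate}
\item[(a)] at least $cd^2$ members of $\Omega$ have interior $Q$,
\item[(b)] at least $cd$ members have interior $Q$ and last vertex $b$,
\item[(c)] among the members from $a$ to $b$, at most a $1/t$ fraction have any
given vertex in any given interior position.
\end{enumerate}
\end{claim}

\begin{proof}
Put $T_1=1$ and $T_i=tT_{i-1}^2/c$. All paths of length one are \emph{good}.
For $i\ge2$, a path of length $i$ is \emph{admissible} if all its shorter
subpaths of positive length are good. It is \emph{good} if, in addition, at
most $T_i$ admissible paths of length $i$ have the same ends.

There are at least $nd^k/2$ paths of length $k$. At most $T_kn^2$ of them are
good, and $T_kn^2\le nd^k/4$ by~\eqref{eq:deg}. In each of the others, a
shortest subpath that is not good is admissible. A path of length $j$ lies in
at most $kd^{k-j}$ paths of length $k$. So for some $j$ the family $\Omega_0$
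of admissible paths of length $j$ that are not good has size at least
$nd^j/(4k^2)=4cnd^j$.

Partition $\Omega_0$ in three ways: by $Q$, by $(Q,b)$, and by $(a,b)$.
Repeatedly delete all remaining members of a class whose current size is less
than $cd^2$, $cd$, or $c$ times its original size, respectively. Each of the
three rules deletes at most $cnd^j$ paths in total. So the remaining family
$\Omega$ is large enough, and it satisfies (a) and (b). A surviving
$(a,b)$-class has at least $cT_j=tT_{j-1}^2$ members. At most
$T_iT_{j-i}\le T_{j-1}^2$ of them have a given vertex in interior position $i$,
because that vertex splits them into two good paths. This gives (c).
\end{proof}

We use three random \emph{moves} on $\Omega$. Each replaces $(a,Q,b)$ by a
uniformly chosen member of $\Omega$ that agrees with it in certain coordinates.
\begin{itemize}
\item An \emph{end move} keeps $Q$ and redraws $a$ and $b$.
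\item A \emph{start move} keeps $Q$ and $b$ and redraws $a$.
\item An \emph{inner move} keeps $a$ and $b$ and redraws $Q$.
\end{itemize}
Claim~\ref{cl:paths} and the inequality $cd\ge t$ give the following.
\begin{enumerate}
\item[(M1)] Each move preserves the uniform distribution on $\Omega$. Under
this distribution each coordinate takes any given value with probability at
most $1/(cn)$.
\item[(M2)] Whatever the current path is, each vertex redrawn by a move takes
any given value with probability at most $1/t$. Vertices redrawn by the same
move are distinct.
\end{enumerate}

As $j$ may be smaller than $k$, we need to lengthen paths. Starting from
$(a_0,Q_0,b)\in\Omega$, perform $k-j$ rounds, each consisting of a start move
followed by an inner move. Let $(a_i,Q_i,b)$ be the path after round $i$, and
let $x_i$ be the first vertex of $Q_i$. For $i\ge1$ the vertex $a_i$ is
adjacent to both $x_{i-1}$ and $x_i$. Hence
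\[
 x_0,\ a_1,\ x_1,\ a_2,\ \dots,\ x_{k-j-1},\ a_{k-j},\ Q_{k-j},\ b
\]
is a walk in $G$ from $x_0$ to $b$ with $2k-j$ vertices. (If $j=k$, it is just
$Q_0,b$.) We call it a \emph{stretch} of $(Q_0,b)$.

\subsection{A Markov chain on interiors}

Let $\pi$ be the law of the interior of a uniform member of $\Omega$. Let
$\mu$ be the joint law of this interior and the interior after an inner move.
Then $\mu$ is symmetric, and all positive values of $\pi$ are at least
$n^{-k-1}$.

We partition the support of $\pi$ by the standard expander decomposition. Put
$\phi=1/(4(k+1)\log_2n)$ and start with one part. Whenever a part can be split
into $\mathcal X$ and $\mathcal Y$ with $\pi(\mathcal X)\le\pi(\mathcal Y)$ and
$\mu(\mathcal X\times\mathcal Y)<\phi\pi(\mathcal X)$, split it. Each interior
lies on the side $\mathcal X$ at most $(k+1)\log_2n$ times. So, at the end,
\begin{equation}\label{eq:cross}
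 \mu\{(Q,Q'):Q\text{ and }Q'\text{ lie in different parts}\}\le1/2.
\end{equation}

One step of our chain from a state $Q$ is as follows. An end move gives
$(a,Q,b)$, and an inner move gives $(a,Q',b)$. A further inner move gives
$(a,Q'',b)$. The \emph{connector} of the step is $a$ followed by a stretch of
$(Q'',b)$. If $Q'$ lies in the same part as $Q$, then with probability $1/2$
the chain \emph{jumps} to $Q'$. In all other cases it stays at $Q$. Note that
the connector forms a closed walk of length $2k$ with each of $Q$ and $Q'$.

If $Q$ has law $\pi$, then the law of $(a,b,Q,Q')$ is symmetric in $Q$ and
$Q'$. The law of the connector depends only on $(a,b)$. So the chain, together
with its record of jumps and connectors, is reversible with respect to $\pi$.
On each part it has conductance at least $\phi/2$.

Sinclair and Jerrum~\cite{SJ} proved the following. If a finite reversible
chain has holding probabilities at least $1/2$, conductance $\Phi$ and
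stationary law $\nu$, then its $m$-step transition probabilities satisfy
\[
 \big|\kappa_m(x,y)/\nu(y)-1\big|\le(1-\Phi^2/2)^m/\min\nu.
\]
So there is an integer $\ell=O(\log^3n)$ such that, for each part $\mathcal X$,
all $Q,Q'\in\mathcal X$ and all $m\ge\ell$, our chain satisfies
\begin{equation}\label{eq:mixed}
 \frac1{2\pi(\mathcal X)}\le\frac{\kappa_m(Q,Q')}{\pi(Q')}
 \le\frac3{2\pi(\mathcal X)}.
\end{equation}

\subsection{The socket}

The construction has two stages. The second connects prescribed states by
conditioned random walks, a device used for example in~\cite{JLMY}.

\smallskip\noindent\emph{Stage 1.}
Choose $(a^*,Q^*,b^*)\in\Omega$ uniformly, and let $\Sigma$ be a stretch of
$(Q^*,b^*)$. Independently for $i=0,\dots,21$, apply a start move to
$(a^*,Q^*,b^*)$ to get $(u_i,Q^*,b^*)$, and then an inner move to get
$(u_i,Q^i,b^*)$. Let $\mathcal E$ be the event that all the $Q^i$ lie in the
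part containing $Q^*$. By~\eqref{eq:cross} and Jensen's inequality,
$\PP(\mathcal E)\ge2^{-22}$. We condition on $\mathcal E$.

\smallskip\noindent\emph{Stage 2.}
Independently for $i=1,\dots,21$, run the chain for $3\ell$ steps from
$Q^{i-1}$, conditioned to end at $Q^i$. Call this run \emph{bridge $i$}.
Concatenate the bridges. Put $P_0=Q^0$, and let $P_1,\dots,P_q$ be the states
entered by the successive jumps.

\smallskip
Let $S$ consist of the vertices of $\Sigma$, of $P_0,\dots,P_q$, and of the
connectors of the $q$ jumps. These vertices and the $u_i$, listed with any
repetitions, are the \emph{entries} of the construction. There are $O(\ell)$ of
them.

If the entries are distinct, then we have a socket. Indeed, fix $i$ and choose
$l$ with $P_l=Q^i$. Then $u_i$, $\Sigma$ and $P_l$ form a $C_{2k}$. For
$e\le l$, pair the connector of jump $e$ with $P_{e-1}$. For $e>l$, pair it
with $P_e$. Each pair forms a $C_{2k}$, and these cycles tile $S\cup\{u_i\}$.

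To estimate probabilities, we compare this construction with a \emph{free
experiment}. In it we perform Stage~1 without conditioning, and then run the
chain twice, independently, for $2\ell$ steps from each $Q^i$. Its $O(\ell)$
\emph{draws} are the vertices of $(a^*,Q^*,b^*)$ and all vertices redrawn by
moves. By (M1) and stationarity, each path that occurs in it is uniform on
$\Omega$. Each $u_i$ is the only draw of its move. So (M1) and (M2) show that,
for all $u,v\in V$, the free experiment satisfies
\begin{equation}\label{eq:free}
\begin{split}
 \PP(\text{two draws coincide})&=O(\ell^2/t),\\
 \PP(\text{some draw equals }v)&=O(\ell/n),\\
 \PP(\text{some $u_i$ equals $u$ and another draw equals $v$})
 &=O\big(\ell/(tn)\big).
\end{split}
\end{equation}

\begin{claim}\label{cl:transfer}
The bounds~\eqref{eq:free} also hold for the construction, with entries in
place of draws.
\end{claim}

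\begin{proof}
Divide each bridge into three blocks of $\ell$ steps. Fix one block in each
bridge, in one of the $3^{21}$ possible ways, and erase these blocks. What
remains of bridge $i$ is a run from $Q^{i-1}$ to some state $P$ and, read
backwards, a run from $Q^i$ to some state $P'$. Condition on Stage~1. By
reversibility, the probability of any such pair of runs, including their jumps
and connectors, equals its probability for two independent unconditioned runs
multiplied by
\[
 \frac{\kappa_\ell(P,P')}{\pi(P')}\cdot
 \frac{\pi(Q^i)}{\kappa_{3\ell}(Q^{i-1},Q^i)}.
\]
By~\eqref{eq:mixed} this factor is at most $3$. So the law of everything that
remains is at most $2^{22}3^{21}$ times the law of the corresponding portion of
the free experiment.

The terminals and the entries of $\Sigma$ and $P_0$ come from Stage~1. Every
other entry belongs to one jump, either to its connector or to the state that
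it enters. So any two entries survive for some choice of erased blocks.
Distinct surviving entries correspond to distinct draws. This is clear for
connectors and for forward runs. In a backward run, the state entered by a jump
becomes the state left by that jump. It was drawn either at the preceding jump
of the backward run or, if there is none, as $Q^i$ with $i\ge1$, and no other
entry uses those draws.

Each of the three events is witnessed by at most two entries. The claim follows
by summing over the choices of blocks.
\end{proof}

Since $\ell^2/t=o(1)$, the entries are distinct with probability at least
$1/2$. Conditioning on this gives our random socket. As $\ell=o(L)$ and
$\ell/t=o(\delta)$, we have $|S|\le L$, and Claim~\ref{cl:transfer} gives (S1)
and (S2).

For (S3), consider Stage~1 without conditioning, and let $x$ be the first
vertex of $Q^*$. Given $(Q^*,b^*)$, the terminals are independent, and each
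lies in a given set $X$ with probability at most $\deg_X(x)/(cd)$. So for
$i\ne l$, by (M1) and~\eqref{eq:var},
\[
 \PP(u_i,u_l\in X)\le\frac1{c^3d^2n}\sum_{v\in V}\deg_X(v)^2
 \le c^{-3}\Big(\frac{|X|^2}{n^2}+\delta^2\frac{|X|}n\Big).
\]
Summing over $i$ and $l$, and conditioning on $\mathcal E$ and on distinctness,
changes this by a bounded factor. Since $L\to\infty$ and $\delta\to0$, we
obtain (S3).\qed

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

For a regular graph, the least admissible $\lambda$ is the second singular
value of the adjacency matrix. Adding isolated vertices does not change this
value. Adding a matrix changes it by at most the norm of that matrix.

Take $d$ disjoint copies $T_1,\dots,T_d$ of the rooted tree in which all leaves
have depth $k-1$ and all other vertices have degree $r$. Together they have at
most $2dr^{k-1}$ vertices. Put $m=(n-1)/b$, and let $m_0$ be $m$ minus the
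total number of non-leaves. If $C$ is large, then $m_0\ge4dr^{k-1}\ge r^2$.
Let $F_0$ be an $(m_0,r,O(\sqrt r))$-graph. Such a graph exists: a random
$r$-regular graph with $r\le m_0^{2/3}$ has this property with high
probability~\cite{CGJ}, and for bounded $m_0$ any $r$-regular graph will do.

A maximal matching of $F_0$ covers at least $m_0/2$ vertices. So we can
identify the leaves of the trees with the vertices of a matching in $F_0$, in
such a way that each matching edge joins corresponding leaves of some
$T_{2i-1}$ and $T_{2i}$. Delete this matching. The result is an $r$-regular
graph on $m$ vertices. A forest of maximum degree $r$ has norm at most
$2\sqrt r$, so the second singular value is still $O(\sqrt r)$. Now replace
each vertex by $b$ independent copies and each edge by a complete bipartite
graph. This gives a $d$-regular graph on $n-1$ vertices with second singular
value $O(d/\sqrt r)$.

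Let $w_i$ be a copy of the root of $T_i$, and let $x_i$ be a copy of its first
child. Delete the edges $w_ix_i$, add the edges $x_{2i-1}x_{2i}$, and join a
new vertex $v$ to $w_1,\dots,w_d$. The new graph $G$ is simple and $d$-regular.
The change has norm at most $\sqrt d+2=O(d/\sqrt r)$, so $G$ has the required
eigenvalues.

A $C_{2k}$ through $v$ would give a path $P$ of length $2k-2$ in $G-v$ from
some $w_i$ to some $w_l$ with $l\ne i$. In $G-v$, all copies of vertices of
$F_0$ have distance at least $k-1$ from both ends of $P$. So $P$ uses no edge
coming from $F_0$. It must then use an odd number of the edges
$x_{2i'-1}x_{2i'}$, because it ends in a different tree. These edges preserve
depth, and all its other edges change the depth by one. Hence $P$ has odd
length, a contradiction.\qed

\section{Concluding remarks}\label{sec:conc}

\noindent\textbf{The logarithmic factor.}
Theorem~\ref{thm:cycles} and Proposition~\ref{prop:lower} leave a
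polylogarithmic gap. It arises because the sockets of
Section~\ref{sec:cycles} have up to $O(\log^3n)$ vertices, while those of
Section~\ref{sec:bounded} have bounded size.

\begin{question}
Can $\log^Cn$ be replaced by a constant in~\eqref{eq:cond}?
\end{question}

\noindent\textbf{Weaker expansion.}
The Covering lemma and the greedy step both use that $\lambda/d$ is small. We
do not know whether this is necessary.

\begin{question}
Does Theorem~\ref{thm:main} hold under the assumption $\lambda\le(1-\gamma)d$,
for any fixed $\gamma>0$ and with $C$ depending on $H$ and $\gamma$?
\end{question}

\end{document}
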